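\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ncyc}{N_{\mathrm{cyc}}}
\newcommand{\kub}[1]{K^{\mathbf{u}}_{#1}}
\newcommand{\kosc}[1]{K^{\mathbf{o}}_{#1}}
\newcommand{\ka}[2]{K^{#1}_{#2}}

\title{The Ramsey Number for Biased Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A \emph{biased clique} is a complete graph in which some circuits are declared `balanced', in such a way that whenever two circuits of a $\Theta$-subgraph are balanced, so is the third. Nelson and Park showed that every sufficiently large biased clique contains an $s$-vertex biased clique of one of three specific types. We show that the number of vertices needed is $2^{s^{(1+o(1))s}}$. The lower bound holds even if one asks only for an $s$-vertex clique that can be labelled over some abelian group.
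\end{abstract}

\maketitle

\section{Introduction}

A \emph{$\Theta$-graph} consists of three internally disjoint paths joining the same two vertices. Following Zaslavsky [\ref{zaslavsky}], we call $(G,\cB)$ a \emph{biased graph} if $\cB$ is a set of circuits of the graph $G$, said to be \emph{balanced}, such that the third circuit of a $\Theta$-subgraph is balanced whenever the other two are. It is a \emph{biased clique} if $G$ is complete. Subgraphs inherit their balanced circuits from $G$.

The main examples come from groups. A \emph{$\Gamma$-labelling} of $G$ gives each ordered pair of adjacent vertices a label $\gamma(x,y)$ in the group $\Gamma$, with $\gamma(y,x) = \gamma(x,y)^{-1}$. The \emph{value} $\gamma(W)$ of a walk $W$ is the product of the labels along it. Declaring the circuits of value $\id$ to be balanced gives a biased graph, which is said to \emph{arise} from $\gamma$.

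Consider the complete graph on $[s] = \{1,\dotsc,s\}$. As we walk around a circuit, each edge leads either up or down, and the circuit is \emph{oscillating} if the two directions alternate. Nelson and Park [\ref{np}] identified the following biased cliques, each of which arises from a labelling over a finite cyclic group:
\begin{itemize}
\item $\kub{s}$, in which every circuit is unbalanced;
\item $\kosc{s}$, whose balanced circuits are the oscillating ones; and
\item $\ka{a}{s}$ for $a > 0$, in which a circuit is balanced when its numbers of upward and downward edges are congruent modulo $a$.
\end{itemize}
Let $N(r,s,t)$ be the least $n$ such that every biased clique on $n$ vertices contains a copy of $\kub{r}$, $\kosc{s}$ or some $\ka{a}{t}$, and let $N(s) = N(s,s,s)$. Let $\Ncyc(s)$ be the least $n$ that forces an $s$-vertex clique arising from any labelling over a finite cyclic group. The main theorem of [\ref{np}] is that these numbers exist. Its proof bounds $N(r,s,t)$ by the $4$-uniform Ramsey number $R_4(3r!,3s!,5,t+1)$, which with the estimate of Erd\H{o}s and Rado [\ref{er}] gives
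\[\Ncyc(s) \le N(s) \le 2^{2^{2^{O(s!)}}}.\]
We know of no later improvement, and of no earlier lower bound. We show that both functions are doubly exponential, and find the top exponent asymptotically. Throughout, $\log$ denotes the logarithm to base $2$.

\begin{theorem}\label{main}
There are constants $c,C > 0$ such that, for all sufficiently large $s$,
\[2^{(cs/\log^4 s)^s} \le \Ncyc(s) \le N(s) \le 2^{(Cs/\log s)^s}.\]
In particular, $\log\log N(s)$ and $\log\log \Ncyc(s)$ are both $s\log s - \Theta(s\log\log s)$.
\end{theorem}

Each half follows from a stronger statement. The upper bound is explicit and, like the one in [\ref{np}], respects any prescribed ordering of the vertices. Setting $r = s = t$ below shows that we can take $C = 21$.

\begin{theorem}\label{upper}
Let $r,s \ge 3$ and $t \ge 4$, and let $w = \lceil (5s/\log s)^s \rceil$. Every ordered biased clique with at least
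\[(r! + rw)^{rtw\binom{r+s}{s}}\]
vertices contains an ordered copy of $\kub{r}$, $\kosc{s}$, or $\ka{a}{t}$ for some $a > 0$.
\end{theorem}

The examples for the lower bound are themselves group-labelled, and they exclude all abelian groups at once.

\begin{theorem}\label{lower}
For all sufficiently large $s$, there is a biased clique with at least $2^{(2^{-25}s/\log^4 s)^s}$ vertices, arising from a labelling over a finite metabelian group, in which no $s$-vertex clique arises from a labelling over an abelian group. Moreover, it contains no $\kub{4}$ and no $\ka{a}{5}$.
\end{theorem}

Two further constructions determine the top exponent up to a constant factor when the three parameters vary independently.

\begin{theorem}\label{offdiagonal}
Uniformly over all $r,s,t \ge 5$, we have
\[\log\log N(r,s,t) = \Theta\big(s\log(r+s) + \log t\big).\]
\end{theorem}

To prove Theorem~\ref{upper} we avoid hypergraph Ramsey numbers altogether. We repeatedly shrink a set of candidate vertices, in the manner of [\ref{er}], while growing a copy of $\kub{r}$ each of whose vertices is the root of a partial copy of $\kosc{s}$. From [\ref{np}] we take the characterisation of $\ka{a}{t}$ by its $4$-circuits, and the device of classifying vertices by the paths that they complete to balanced circuits. For Theorem~\ref{lower} we label pairs of binary strings by the first position at which they differ, a classical idea familiar from the stepping-up lemma (see [\ref{ehr}]). The labels lie in an affine group of order $s^{(1-o(1))s}$, and the main work is to show that any $s - o(s)$ of them, for a suitable error term, satisfy a relation that a circuit can trace out.

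We do not determine the correct power of $\log s$ in Theorem~\ref{main}; we expect that the upper bound has the right one.

\section{Ordered biased graphs}

An \emph{ordered} biased clique is one with a total ordering of its vertices, and an \emph{ordered copy} is the image of an order-preserving isomorphism. For vertex sets $A$ and $R$, we write $A < R$ if every vertex of $A$ precedes every vertex of $R$. We abbreviate $A \cup \{x\}$ and $A - \{x\}$ to $A+x$ and $A-x$. As in [\ref{np}], the circuit that visits $v_1,\dotsc,v_k$ in turn is written $[v_1,\dotsc,v_k]$, and for $v_1<v_2<v_3<v_4$ we call $[v_1,v_3,v_2,v_4]$ a \emph{$1324$-circuit} and $[v_1,v_2,v_4,v_3]$ a \emph{$1243$-circuit}. A vertex of a circuit is a \emph{peak} if it is larger than both of its neighbours, and a \emph{valley} if it is smaller than both.

For distinct vertices $x,y$, and vertices $u,v \notin \{x,y\}$, write $u \sim_{xy} v$ if $u = v$ or $[x,u,y,v]$ is balanced. For four distinct vertices, $u \sim_{xy} v$ means the same as $x \sim_{uv} y$. We use the following facts freely.

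\begin{lemma}\label{reroute}
In a biased clique, each $\sim_{xy}$ is an equivalence relation. Let $u$ be a vertex of a circuit $C$ with neighbours $x$ and $y$, and let $C'$ be obtained by replacing $u$ with a vertex $v \notin V(C)$. If two of the statements `$C$ is balanced', `$C'$ is balanced' and `$u \sim_{xy} v$' hold, then so does the third.
\end{lemma}
\begin{proof}
The circuits $C$, $C'$ and $[x,u,y,v]$ form a $\Theta$-graph. Transitivity is the case where $C$ has length four.
\end{proof}

The next lemma is due to Nelson and Park. The first part is a step in the proof of [\ref{np}, Lemma 4.1], and the second is [\ref{np}, Lemma 5.2].

\begin{lemma}\label{nplemma}
Let $G$ be an ordered biased clique whose $1324$-circuits are all balanced.
\begin{enumerate}[(i)]
\item Every oscillating circuit of $G$ is balanced.
\item If $G$ has $t+1 \ge 5$ vertices and its $1243$-circuits are also all balanced, then deleting any vertex leaves an ordered copy of $\ka{a}{t}$ for some $a > 0$.
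\end{enumerate}
\end{lemma}

\section{Books}

In this section we fix an ordered biased clique and an integer $s \ge 3$, and let $w = \lceil (5s/\log s)^s\rceil$. Let $A < R$ be vertex sets with $A \ne \varnothing$, and let $a_0 = \min A$. We call $(A,R)$ a \emph{book}, with \emph{root} $a_0$, if
\begin{enumerate}
\item[(B1)] $[x,u,y,v]$ is balanced for all distinct $x,y \in A$ and distinct $u,v \in A \cup R$ with $\{x,y\} < \{u,v\}$, and
\item[(B2)] every balanced circuit of length at most $s$ that has all its vertices in $(A - a_0) \cup R$, and no edge inside $R$, is oscillating.
\end{enumerate}
Both conditions are vacuous if $|A| = 1$, and both survive when $R$ is replaced by a subset. If $|A| > s$, then any $s$ vertices of $A - a_0$ give an ordered copy of $\kosc{s}$, by Lemma~\ref{nplemma}(i).

We now describe what can obstruct the growth of a book $(A,R)$. For $y < v$ in $R$, a \emph{$(y,v)$-circuit} is a circuit $[y,v,z_1,\dotsc,z_\ell]$ of length at most $s$, with all its vertices in $(A - a_0) \cup R$, whose only edge inside $R$ is $yv$. Note that $z_1,z_\ell \in A$, that each $z_i$ lying in $R$ is a peak, and that if $z_i$ is a peak then both its neighbours lie in $A$. The \emph{profile} of the circuit is the sequence obtained from $(z_1,\dotsc,z_\ell)$ by writing the symbol $\wedge$ in place of each peak and the symbol $\vee$ in place of each valley. The pair $(y,v)$ is \emph{$\tau$-bad} if some balanced $(y,v)$-circuit has profile $\tau$, and is \emph{good} if no $(y,v)$-circuit is balanced. A good pair remains good when other vertices are removed from $R$.

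\begin{lemma}\label{extend}
Let $(A,R)$ be a book with root $a_0$, let $y \in R$, and let $R' \subseteq R$ satisfy $\{y\} < R'$. If $R'$ lies in one class of $\sim_{a_0y}$, and $(y,v)$ is good for every $v \in R'$, then $(A+y,R')$ is a book.
\end{lemma}
\begin{proof}
For $x \in A$ and distinct $u,v \in R'$ we have $x \sim_{uv} a_0 \sim_{uv} y$. This gives all the new instances of (B1).

Let $C$ be a balanced circuit of length at most $s$ with its vertices in $(A - a_0 + y) \cup R'$ and no edge inside $R'$. If $C$ has no edge from $y$ to $R'$, then it is oscillating by (B2) for $(A,R)$. It cannot have exactly one such edge $yv$, since $(y,v)$ is good. So we may assume that $C$ contains a path $v,y,v',x$ with $v,v' \in R'$ and $x \in A$. If $C$ has length four, then it is oscillating. Otherwise, replace this path with the edge $vx$. The resulting circuit is balanced, because $C$ and $[v,y,v',x]$ are, and it has no edge inside $R$. It is therefore oscillating, and hence so is $C$.
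\end{proof}

\begin{lemma}\label{count}
If $(A,R)$ is a book with $|A| \le s$, then at most $w$ profiles occur, over all pairs $(y,v)$.
\end{lemma}
\begin{proof}
If a profile has $x-1$ symbols, then these divide the remaining entries into $x$ possibly empty blocks, which are alternately decreasing and increasing. The blocks contain at most $s-x$ vertices in total, all from $A$, and the profile is determined by the set of vertices in each block. So there are at most $\sum_{x=1}^{s} 2^s x^{s-x}$ profiles.

Let $x_0 = s/\ln s$, so $x_0 \ge \sqrt{s}$. If $x \le x_0$, then $x^{s-x} \le x_0^s$. If $x = ux_0$ with $u > 1$, then $x \ln x \ge us/2$, and again $x^{s-x} \le (x_0u\exp(-u/2))^s \le x_0^s$. The sum is thus at most $s(2x_0)^s \le (3x_0)^s \le w$.
\end{proof}

The root was excluded from (B2) so that it could serve as a spare vertex in the following argument.

\begin{lemma}\label{profile}
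Let $(A,R)$ be a book with $|R| \ge 3s$. If $(y,v)$ is $\tau$-bad, then every $(y,v)$-circuit with profile $\tau$ is balanced.
\end{lemma}
\begin{proof}
Let $C = [y,v,z_1,\dotsc,z_\ell]$ and $C' = [y,v,z_1',\dotsc,z_\ell']$ be $(y,v)$-circuits with profile $\tau$. Consider the operations of replacing a peak $z_i$ by an unused vertex of $R$, and of replacing a valley $z_i$ by an unused vertex of $A$ that is smaller than both neighbours of $z_i$. Neither changes the direction of any edge and, by (B1) and Lemma~\ref{reroute}, neither affects whether the circuit is balanced. It suffices to make $C$ and $C'$ equal by such operations.

At least $s$ vertices of $R$ lie on neither circuit, so by operating on both we may assume that $z_i = z_i'$ at every peak. The circuits now differ only at valleys. Since no two valleys are adjacent, each valley $z_i'$ is smaller than both neighbours of $z_i$.

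Call $i$ \emph{wrong} if $z_i \ne z_i'$, and modify $C$ as follows while there is a wrong index. If $z_i' \notin V(C)$ for some wrong $i$, then replace $z_i$ by $z_i'$. Otherwise $V(C) = V(C')$, so the root is unused; choose a wrong $i$ and replace $z_i$ by the root. The vertex just removed is $z_j'$ for some wrong $j$, so the next operation is of the first kind. The number of wrong indices never increases, and decreases at least once in every two operations, so we eventually reach $C'$.
\end{proof}

Finally, we show that an obstruction which keeps recurring produces the hypothesis of Lemma~\ref{nplemma}(ii).

\begin{lemma}\label{repeat}
Let $(A,R)$ be a book with $|R| \ge 3s$, let $\tau$ be a profile, and let $Y \subseteq R$. If $(y,v)$ is $\tau$-bad for all $y<v$ in $Y$, then all $1324$-circuits and $1243$-circuits in $Y$ are balanced.
\end{lemma}
\begin{proof}
Let $y_1<y_2<y_3<y_4$ lie in $Y$, and let $[y_1,y_2,z_1,\dotsc,z_\ell]$ be a $(y_1,y_2)$-circuit with profile $\tau$. By replacing peaks, we may assume that it avoids $y_3$ and $y_4$. For $i<j$, the circuit $C_{ij} = [y_i,y_j,z_1,\dotsc,z_\ell]$ is a $(y_i,y_j)$-circuit with profile $\tau$, so it is balanced by Lemma~\ref{profile}.

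Comparing $C_{13}$ with $C_{14}$, and $C_{23}$ with $C_{24}$, gives $y_1 \sim_{y_3y_4} z_1 \sim_{y_3y_4} y_2$. So $[y_1,y_3,y_2,y_4]$ is balanced. Comparing $C_{12}$ with $C_{13}$, then using (B1), and then comparing $C_{24}$ with $C_{34}$, gives
\[y_1 \sim_{y_2y_3} z_1 \sim_{y_2y_3} z_\ell \sim_{y_2y_3} y_4.\]
So $[y_1,y_2,y_4,y_3]$ is balanced.
\end{proof}

\section{Cliques}

We can now prove the upper bound.

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $M = r! + rw$ and $D = rtw\binom{r+s}{s}$. Suppose that $G$ is an ordered biased clique with at least $M^D$ vertices that contains none of the required subgraphs.

Given nonempty vertex sets $A_1 < \dotsb < A_k < R$, where $k \ge 0$, write $a_i = \min A_i$, $X = \{a_1,\dotsc,a_k\}$ and $R_i = \{a_{i+1},\dotsc,a_k\} \cup R$. Call $(A_1,\dotsc,A_k;R)$ a \emph{stack} if $|A_1| \ge \dotsb \ge |A_k|$ and
\begin{enumerate}
\item[(S1)] $(A_i,R_i)$ is a book for each $i$,
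\item[(S2)] $(a_j,v)$ is good in $(A_i,R_i)$ whenever $i<j$ and $v \in R$, and
\item[(S3)] $X + v$ contains no balanced circuit, for each $v \in R$.
\end{enumerate}
Every stack has $k \le r-2$, since $G$ has no $\kub{r}$, and has $|A_i| \le s$ for all $i$, since $G$ has no ordered $\kosc{s}$. The \emph{shape} of a stack is the sequence $(|A_1|,\dotsc,|A_k|)$, padded with zeros to length $r$. Shapes are nonincreasing, so there are at most $\binom{r+s}{s}$ of them. We order them lexicographically.

\begin{claim}\label{step}
Let $(A_1,\dotsc,A_k;R)$ be a stack with $|R| \ge M$, and let $y = \min R$. There is a set $R' \subseteq R - y$ with $|R'| \ge |R|/M$ such that either
\begin{enumerate}[(a)]
\item $R'$ is the last set of a stack of larger shape, or
\item there are $i \in [k]$ and a profile $\tau$ such that $(y,v)$ is $\tau$-bad in $(A_i,R_i)$ for all $v \in R'$.
\end{enumerate}
\end{claim}
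\begin{proof}[Subproof:]
Colour each $v \in R-y$ as follows. If $(y,v)$ is $\tau$-bad in $(A_i,R_i)$ for some $i$ and $\tau$, use one such pair $(i,\tau)$ as the colour. Failing that, if $X+y+v$ contains a balanced circuit $C$, then $v \in V(C)$ by (S3), and we use one such path $C - v$ as the colour. Otherwise use the colour $*$. The set $X+y$ contains at most $2(r-1)!$ paths, so by Lemma~\ref{count} there are at most $(r-2)w + 2(r-1)! + 1 \le M-1$ colours. Let $R'$ be a largest colour class, so $|R'| \ge (|R|-1)/(M-1) \ge |R|/M$.

If $R'$ has colour $(i,\tau)$, then (b) holds. If it has colour $*$, then $(A_1,\dotsc,A_k,\{y\};R')$ is a stack of larger shape.

Suppose that its colour is a path. The ends of this path are $a_i$ and $x$, for some $i$ and some $x \in \{a_{i+1},\dotsc,a_k,y\}$. By Lemma~\ref{reroute}, the set $R'$ lies in one class of $\sim_{a_ix}$. For each $v \in R'$ the pair $(x,v)$ is good in $(A_i,R_i)$; this follows from (S2) if $x \ne y$, and from the colouring rule if $x = y$. So $(A_i + x,R')$ is a book by Lemma~\ref{extend}. Let $h$ be the number of indices $j$ with $|A_j| > |A_i|$, so $h < i$. Then
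\[(A_1,\dotsc,A_h,A_i+x;R')\]
is a stack: its roots are $a_1,\dotsc,a_h,a_i$, so the remaining requirements of (S1)--(S3) are inherited. Its shape agrees with the old one in the first $h$ entries and is larger in the next, giving (a).
\end{proof}

Start from the stack with $k = 0$ and $R = V(G)$, and apply (\ref{step}) repeatedly. In case (a), move to the new stack. In case (b), replace $R$ by $R'$, which leaves a stack, and call the step \emph{idle} of type $(i,\tau)$. Since $|V(G)| \ge M^D$, we can perform $D$ steps.

Suppose that an unbroken sequence of idle steps includes $t+1$ of the same type $(i,\tau)$. Let $Y$ consist of the vertices $y$ chosen in these $t+1$ steps, and consider the book $(A_i,R_i)$ as it was just before the first of them. We have $Y \subseteq R_i$ and $|R_i| \ge M \ge 3s$, and every pair from $Y$ is $\tau$-bad in this book. Lemmas~\ref{repeat} and~\ref{nplemma} now give an ordered $\ka{a}{t}$, a contradiction.

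Hence at most $(r-2)wt + 1 < rtw$ steps start from stacks of any one shape. So there are fewer than $D$ steps in all, a contradiction.
\end{proof}

\section{Affine groups}

We now turn to lower bounds. In this section and in the proof of Theorem~\ref{lower}, the integer $s$ is sufficiently large,
\[b = \lceil s/\log s\rceil, \qquad d = s - 14b,\]
and $q$ is the power of two with $2^{-10}s/\log^4 s < q \le 2^{-9}s/\log^4 s$. Let $\omega$ generate $\bF_q^*$, and let $\Gamma$ be the metabelian group on $\bF_q^d \times \bF_q^*$ with multiplication
\[(c,h)(c',h') = (c+hc',hh').\]
Call $(c,h)$ \emph{proper} if $h \in \{\omega,\omega^{-1}\}$. Conjugates and inverses of proper elements are proper. Two proper elements $(c,h)$ and $(c',h')$ commute if and only if $c/(1-h) = c'/(1-h')$. Thus commuting is an equivalence relation on the proper elements, and no two distinct elements of the form $(c,\omega)$ commute.

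Given $g_1,\dotsc,g_k \in \Gamma$ and $I \subseteq [k]$, write $g(I)$ for the product of the $g_i$ with $i \in I$, taken in increasing order of $i$. We need a relation made from only a few such products, since each one will use up extra vertices when we turn the relation into a circuit. The proof uses three standard results.
\begin{itemize}
\item (Edmonds [\ref{edmonds}]) A matroid in which every set $J$ has rank at least $|J|/p$ can be partitioned into at most $p$ independent sets.
\item (Doob's inequality) If $S_0 = 0,S_1,\dotsc,S_m$ are the partial sums of independent random variables of mean zero, then $\mathbb{E}\max_j S_j^2 \le 4\,\mathbb{E}S_m^2$.
\item (McDiarmid [\ref{mcdiarmid}]) If $f$ is a function of $m \ge 1$ independent random variables, and changing one of them changes $f$ by at most $\beta$, then $\Pr(f \ge \mathbb{E}f + x) \le \exp(-2x^2/(\beta^2m))$ for all $x > 0$.
\end{itemize}

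\begin{lemma}\label{relation}
Let $k = d+2b$, and let $g_1,\dotsc,g_k$ be proper elements of $\Gamma$. There are disjoint nonempty sets $I_1,\dotsc,I_m \subseteq [k]$ with $m \le b$, at least $q-1$ of which are singletons, and signs $\varepsilon_1,\dotsc,\varepsilon_m \in \{\pm 1\}$, such that
\[g(I_1)^{\varepsilon_1}\dotsm g(I_m)^{\varepsilon_m} = \id.\]
\end{lemma}
\begin{proof}
Write $g_i = (c_i,h_i)$, and let $p = \lceil \log s\rceil$ and $\Delta = q\log q$. For $S \subseteq [k]$, let
\[L(S) = \Big\{\lambda \in \bF_q^S \colon \sum_{i \in S}\lambda_ic_i = 0\Big\}.\]
Since $\dim L([k]) \ge 2b \ge b + k/p$, there is a minimal set $S$ with $\dim L(S) \ge b + |S|/p$. Let $L = L(S)$. Call $J \subseteq S$ \emph{free} if the coordinate functions $\lambda_i$ with $i \in J$ are linearly independent on $L$. If $J$ is free and $\lambda$ is uniformly random in $L$, then these coordinates are independent and uniform in $\bF_q$. For any nonempty $J \subseteq S$, the corresponding coordinate functions have rank $\dim L - \dim L(S-J)$, which exceeds $|J|/p$ by minimality. So $S$ can be partitioned into at most $p$ free sets.

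For $\lambda \in L$, let $H(\lambda)$ be the directed multigraph on $\bF_q^*$ that has an arc $i$ from $\lambda_i$ to $\lambda_ih_i$ for each $i \in S$ with $\lambda_i \ne 0$. It has no loops. Call $\lambda$ \emph{even} if every vertex of $H(\lambda)$ has even total degree. Our first claim is proved by the polynomial method behind the Chevalley--Warning theorem (see [\ref{alon}]).

\begin{claim}\label{even}
There is a $(q-1)$-element set $S_0 \subseteq S$ such that, with probability at least $2^{-2\Delta}$, a uniformly random $\lambda \in L$ is even and the arcs in $S_0$ form a Hamilton circuit of the undirected graph underlying $H(\lambda)$.
\end{claim}
\begin{proof}[Subproof:]
Let $J_0$ be a maximal free set, so $|J_0| = \dim L \ge b$. Expanding each $\lambda_i$ with $i \in J_0$ in a basis of $\bF_q$ over $\bF_2$ gives a system of binary coordinates on $L$. In these variables, the indicator of an event $\lambda_i = \mu$ is a polynomial over $\bF_2$ of degree at most $\log q$, for every $i \in S$. The same therefore holds for the parity of the degree of each vertex of $H(\lambda)$. So the indicator of being even is a multilinear polynomial $\chi$ of degree at most $\Delta$, and $\chi \ne 0$ because $\chi(0) = 1$.

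Let $U$ be the set of variables in a monomial of $\chi$ of maximum degree. However we fix the variables outside $U$, this monomial survives, so some assignment to $U$ gives $\chi = 1$. Since $b \ge \Delta + q$, we can choose a set $S_0 \subseteq J_0$ of $q-1$ indices, none of which has a variable in $U$. Each $h_i$ is $\omega^{\pm1}$, so we can prescribe the values $\lambda_i$ for $i \in S_0$ in such a way that the $j$th of these arcs has ends $\omega^{j-1}$ and $\omega^j$. The probability that $\lambda$ takes the prescribed values and is even is at least $q^{-(q-1)}2^{-|U|} \ge 2^{-2\Delta}$.
\end{proof}

A \emph{run} is a nonempty set of arcs of $H(\lambda)$ that forms a directed walk when listed in increasing order.

\begin{claim}\label{runs}
Let $J$ be a nonempty free set. With probability at least $1 - \exp(-3\Delta)$, the arcs of $H(\lambda)$ in $J$ can be partitioned into at most $8\sqrt{\Delta|J|}$ runs.
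\end{claim}
\begin{proof}[Subproof:]
Go through these arcs in increasing order. Append each one to a run that currently ends at its tail if there is such a run, and start a new run otherwise. For $\mu \in \bF_q^*$ and $0 \le j \le k$, let
\[F_\mu(j) = \sum_{i \in J,\ i \le j}\big(\mathbf{1}[\lambda_i = \mu] - \mathbf{1}[\lambda_ih_i = \mu]\big).\]
After the indices up to $j$ have been considered, the number of runs ending at $\mu$ is the number started at $\mu$ minus $F_\mu(j)$. So a run is started at $\mu$ exactly when $F_\mu$ reaches a new maximum, and the final number of runs is $f = \sum_\mu \max_j F_\mu(j)$.

The summands in $F_\mu$ are independent, with mean zero and variance $2/q$. Doob's inequality gives $\mathbb{E}f \le 2q\sqrt{2|J|/q} \le 3\sqrt{\Delta|J|}$. Changing one $\lambda_i$ changes $f$ by at most $4$, so McDiarmid's inequality gives
\[\Pr\big(f \ge 8\sqrt{\Delta|J|}\big) \le \exp(-50\Delta/16) \le \exp(-3\Delta). \qedhere\]
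\end{proof}

Partition $S - S_0$ into at most $p$ nonempty free sets. Since $p\exp(-3\Delta) < 2^{-2\Delta}$, some $\lambda \in L$ has the properties in (\ref{even}), and has the property in (\ref{runs}) for each of these sets. Treat each arc of $S_0$ as a run by itself. By the Cauchy--Schwarz inequality, and the bounds $\Delta \le 2^{-9}s/\log^3 s$ and $p \le 2\log s$, we have partitioned the arcs of $H(\lambda)$ into at most
\[q + 8\sqrt{\Delta ps} \le q + b/2 \le b\]
runs.

Replace each run by a single undirected edge between its ends. The resulting multigraph on $\bF_q^*$ is connected, because of $S_0$, and all its degrees are even. It thus has an Euler tour starting at $1$. Let $I_1,\dotsc,I_m$ be the runs in the order of this tour, and let $\varepsilon_j$ be $1$ or $-1$ according as $I_j$ is traversed forwards or backwards.

For $\mu \in \bF_q^*$, let $u_\mu = (0,\mu) \in \Gamma$. Each arc $i$ satisfies $u_{\lambda_i}g_iu_{\lambda_ih_i}^{-1} = (\lambda_ic_i,1)$. So a run $I$ from $\mu$ to $\nu$ satisfies
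\[u_\mu g(I) u_\nu^{-1} = \Big(\sum_{i \in I}\lambda_ic_i,1\Big) = u_\nu g(I)^{-1}u_\mu^{-1},\]
where the second equality holds because the middle term is its own inverse in characteristic two. Multiplying along the tour gives
\[g(I_1)^{\varepsilon_1}\dotsm g(I_m)^{\varepsilon_m} = \Big(\sum_{i \in S}\lambda_ic_i,1\Big) = \id. \qedhere\]
\end{proof}

\section{Constructions}

The vertices in our first two constructions are the binary strings of a given length. For a set $X$ of strings, a \emph{cluster} of $X$ is a nonempty set consisting of all members of $X$ with a given prefix. The clusters are the nodes of a rooted binary tree $T_X$ with leaf set $X$, in which each cluster with at least two members splits at the first position where they disagree. A \emph{cherry} of a rooted binary tree is a pair of leaves with the same parent. Every internal node lies on the path from the root to the parent of some cherry.

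A \emph{comb} with positions $j_1 < \dotsb < j_\ell$ is a sequence of strings $x_1,\dotsc,x_{\ell+1}$ in which $x_i$ first differs from each later string at position $j_i$. Any five strings include a comb of four, since one side of their first split has at least three members.

To \emph{switch} a labelling $\gamma$ is to replace each $\gamma(x,y)$ by $\eta(x)^{-1}\gamma(x,y)\eta(y)$, for some function $\eta$ from the vertices to the group. This conjugates the values of all closed walks based at $x$ by $\eta(x)$, so it preserves the biased graph. By switching, we can give the label $\id$ to every edge of a chosen tree.

\begin{proof}[Proof of Theorem~\ref{lower}]
List the elements of $\Gamma$ of the form $(c,\omega)$ as $\sigma_1,\dotsc,\sigma_{q^d}$. Let $G$ be the complete graph on the binary strings of length $q^d$. It has enough vertices, since
\[q^d \ge q^ss^{-14b} \ge q^s2^{-15s} \ge (2^{-25}s/\log^4 s)^s.\]
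If $x$ precedes $y$ lexicographically and they first differ at position $j$, set $\gamma(x,y) = \sigma_j$. Every triangle then has a proper value.

If $u,v$ lie in a cluster of some set $X$, and $x \in X$ lies outside it, then $\gamma(x,u) = \gamma(x,v)$. It follows that every $4$-circuit alternating between a cluster of $X$ and its complement in $X$ is balanced. Every set of four strings has a cluster of size two, so there is no $\kub{4}$.

\begin{claim}\label{five}
No five vertices induce a copy of $\ka{a}{5}$, and no switching of $\gamma$ makes the labels among five vertices commute pairwise.
\end{claim}
\begin{proof}[Subproof:]
Among the five vertices, take a comb $x_1,x_2,x_3,x_4$ with positions $i<j<k$. The closed walks $x_1x_2x_3x_1$ and $x_1x_3x_4x_1$ have values $g\sigma_j^{\pm1}g^{-1}$ and $g\sigma_k^{\pm1}g^{-1}$, where $g = \gamma(x_1,x_2)$. These do not commute, which gives the second assertion. The circuits $[x_1,x_2,x_3,x_4]$ and $[x_1,x_2,x_4,x_3]$ have values of the form $g\sigma_j^{\pm1}\sigma_k^{\pm1}g^{-1}$, so both are unbalanced. This gives the first assertion, as any four vertices of $\ka{a}{5}$ carry at least two balanced $4$-circuits.
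\end{proof}

Now suppose that $X$ is a set of $s$ vertices, and that $\alpha$ is a labelling of the clique on $X$ over an abelian group, with the same balanced circuits as $\gamma$. Let $Z$ be a minimal cluster of $X$ with $|Z| \ge 4b$, so $|Z| < 8b$, and let $Y = X - Z$. Fix $y_0 \in Y$ and $z_0 \in Z$. Switch both $\gamma$ and $\alpha$ so that all edges from $y_0$ to $Z$ and from $z_0$ to $Y$ have label $\id$. The circuits $[y_0,z_0,y,z]$ with $y \in Y - y_0$ and $z \in Z - z_0$ are balanced, so every edge between $Y$ and $Z$ now has label $\id$ in both labellings. Considering triangles through $z_0$, we see that $\gamma$ gives a proper label to every edge inside $Y$.

\begin{claim}\label{paths}
If $P_1,\dotsc,P_m$ are vertex-disjoint directed paths in $Y$, where $2 \le m \le 4b$, then $\gamma(P_1)\dotsm\gamma(P_m) = \id$ if and only if $\alpha(P_1)\dotsm\alpha(P_m) = \id$.
\end{claim}
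\begin{proof}[Subproof:]
For distinct $z_1,\dotsc,z_m \in Z$, these products are the two values of the circuit $[z_1,P_1,z_2,P_2,\dotsc,z_m,P_m]$.
\end{proof}

Suppress the root of $T_X$ to obtain an unrooted tree whose internal nodes have degree three. Each of its edges separates a cluster from its complement, and some edge $e$ separates $Z$ from $Y$. Delete $e$, and let $T$ be the component containing $Y$, rooted at its end of $e$. This is a rooted binary tree with leaf set $Y$. If distinct leaves $u,v$ lie below a node of $T$ and the leaf $x$ does not, then $[z_0,u,x,v]$ alternates between a cluster and its complement. It is thus balanced, and so
\begin{equation}\label{twins}
\gamma(x,u) = \gamma(x,v) \quad\text{and}\quad \alpha(x,u) = \alpha(x,v).
\end{equation}

\begin{claim}\label{cherries}
$T$ has at most four cherries.
\end{claim}
\begin{proof}[Subproof:]
Suppose that $\{x_i,x_i'\}$ is a cherry for each $i \in [5]$, and that these are distinct. By (\ref{twins}), the pairs $(x_i,x_j)$ and $(x_i',x_j')$ have equal labels under $\gamma$, and also under $\alpha$. For distinct $i,j,k,l$, apply (\ref{paths}) to the one-edge paths $x_ix_j$, $x_kx_l$, $x_j'x_i'$ and $x_l'x_k'$. The product of their $\alpha$-values is a commutator in an abelian group, so is $\id$. Hence $\gamma(x_i,x_j)$ commutes with $\gamma(x_k,x_l)$. Commuting is transitive on proper elements, and the disjointness graph of the edges of $K_5$ is connected. So all the labels among $x_1,\dotsc,x_5$ commute, contradicting (\ref{five}).
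\end{proof}

We can therefore partition $Y$ into four possibly empty sets $Y_1,\dotsc,Y_4$, so that the parents of the leaves in each $Y_j$ lie on a single path from the root of $T$. Order each $Y_j$ by increasing depth in $T$, breaking ties arbitrarily, and order $Y$ by placing $Y_1,\dotsc,Y_4$ one after another. Call the last $\min(b,|Y_j|)$ vertices of each $Y_j$ \emph{reserved}. If $x \in Y_j$ is unreserved, then all later vertices of $Y_j$ lie below the sibling of $x$. By (\ref{twins}), there is a proper element $g_x$ such that $\gamma(x,u) = g_x$ for all later $u \in Y_j$.

There are at least $s - 12b = d+2b$ unreserved vertices in $Y$. Apply Lemma~\ref{relation} to the elements $g_x$ for the first $d+2b$ of them, and let $I_1,\dotsc,I_m$ be the resulting sets of vertices. We have
\[g(I_i) = g(I_i \cap Y_1)\dotsm g(I_i \cap Y_4).\]
For each nonempty set $I_i \cap Y_j$, form a path that visits its vertices in increasing order and then ends at a reserved vertex of $Y_j$. This path has $\gamma$-value $g(I_i \cap Y_j)$. Since $m \le b$, we can choose the paths to be disjoint, and there are at most $4b$ of them.

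By the lemma, the paths can be directed and ordered so that the product of their $\gamma$-values is $\id$. Since $\alpha$ takes values in an abelian group, (\ref{paths}) shows that the product is then $\id$ in every order. Putting any two paths first, in both ways, shows that their $\gamma$-values commute. In particular, the elements $g_x$ for which $\{x\}$ is one of the sets $I_i$ commute pairwise. There are at least $q-1 \ge 17$ such vertices $x$, so five of them lie in the same $Y_j$. The labels among these five vertices commute, contradicting (\ref{five}).
\end{proof}

Theorems~\ref{upper} and~\ref{lower} together give Theorem~\ref{main}. It remains to account for the dependence on $r$ and $t$.

\begin{lemma}\label{larger}
If $r,s,t \ge 5$, then $N(r,s,t) > 2^{(r/s)^{s/6}}$.
\end{lemma}
\begin{proof}
Let $h = \lfloor (s-3)/2\rfloor$ and $m = 1 + \lfloor (r-3)/h\rfloor$, so $h \ge s/6$ and $m \ge \max(1,r/s)$. It suffices to give an example with $2^{m^h}$ vertices. We use the binary strings whose positions are the words in $[m]^h$, ordered lexicographically.

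For positions $i<k$, let $\kappa(i,k)$ be the shortest prefix of $i$ that is not a prefix of $k$. For fixed $k$, this takes at most $h(m-1) \le r-3$ values. For fixed $i$, its length $|\kappa(i,k)| \in [h]$ is nonincreasing in $k$. For $i<j<k$ we have
\begin{equation}\label{merge}
\kappa(i,k) = \kappa(j,k) \quad\text{if and only if}\quad |\kappa(i,k)| < |\kappa(i,j)|.
\end{equation}
In particular, if $\kappa(i,k) = \kappa(j,k)$, then $\kappa(i,l) = \kappa(j,l)$ for all $l \ge k$.

Take a vector space over $\bF_2$ with a basis vector $\be_i$ for each position $i$, and a further basis vector $\be_{\kappa,l}$ for each prefix $\kappa$ and position $l$. If the strings $x,y$ first differ at position $i$, let
\[\gamma(x,y) = \be_i + \sum_{l > i}\big(x(l)+y(l)\big)\be_{\kappa(i,l),l}.\]
If the tree of four strings has two cherries, then the $4$-circuit alternating between them is balanced, as every term occurs twice. If $x_1,x_2,x_3,x_4$ is a comb with positions $i<j<k$, then its two $4$-circuits through the edge $x_3x_4$ are unbalanced, as $\be_k$ occurs once. The third, $[x_1,x_3,x_2,x_4]$, has value
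\[\sum_{l \ge k}\big(x_3(l)+x_4(l)\big)\big(\be_{\kappa(i,l),l} + \be_{\kappa(j,l),l}\big),\]
so it is balanced if and only if $\kappa(i,k) = \kappa(j,k)$. As in (\ref{five}), there is no $\ka{a}{5}$.

Suppose that $X$ induces $\kub{r}$. Then $T_X$ has only one cherry, so $X$ is a comb $x_1,\dotsc,x_r$, say with positions $j_1 < \dotsb < j_{r-1}$. There are $u<v\le r-2$ with $\kappa(j_u,j_{r-1}) = \kappa(j_v,j_{r-1})$. Now $[x_u,x_{r-1},x_v,x_r]$ is balanced, a contradiction.

Suppose that $X$ induces $\kosc{s}$, so any four of its vertices carry a balanced $4$-circuit. If $X$ contains a comb with positions $j_1 < \dotsb < j_\ell$, then (\ref{merge}) gives $|\kappa(j_1,j_2)| > \dotsb > |\kappa(j_1,j_\ell)|$, so $\ell \le h+1$. Thus every path from the root of $T_X$ contains at most $h+1$ internal nodes of $T_X$. Also, if $\{x,x'\}$ is a cherry of $T_X$, then our description of the $4$-circuits shows that $[x,u,x',v]$ is balanced for all distinct $u,v \in X - \{x,x'\}$. The only pairs in $\kosc{s}$ with this property are $\{1,2\}$ and $\{s-1,s\}$. So $T_X$ has at most two cherries, and hence at most $2h+1$ internal nodes. This gives $s \le 2h+2$, contrary to the choice of $h$.
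\end{proof}

The last construction is the usual random colouring of Erd\H{o}s [\ref{erdos}].

\begin{lemma}\label{larget}
If $r,s,t \ge 5$, then $N(r,s,t) > 2^{(t-3)/2}$.
\end{lemma}
\begin{proof}
Let $n = \lfloor 2^{(t-3)/2}\rfloor$, and take a uniformly random $\bZ_2$-labelling of $K_n$. A clique whose triangles are all unbalanced has all its $4$-circuits balanced, so there is no $\kub{4}$ or $\kosc{4}$. The triangles of $\ka{a}{t}$ are either all balanced or all unbalanced, and the triangles through a fixed vertex have independent values. So the expected number of $t$-sets inducing some $\ka{a}{t}$ is at most $\binom{n}{t}2^{1-\binom{t-1}{2}} < 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{offdiagonal}]
Let $\Lambda = \log\log N(r,s,t)$. Theorem~\ref{upper} gives
\[\Lambda \le \log\Big(rtw\binom{r+s}{s}\Big) + \log\log(r!+rw) = O\big(s\log(r+s) + \log t\big).\]
In the other direction, $N(r,s,t) \ge 5$, so $\Lambda \ge 1$. Since $\kosc{s}$ arises from a labelling over an abelian group, Theorem~\ref{lower} now gives $\Lambda = \Omega(s\log s)$. Lemmas~\ref{larger} and~\ref{larget} give $\Lambda \ge (s/6)\log(r/s)$ and $\Lambda = \Omega(\log t)$. The result follows, as $\log(r+s) \le \log(2s) + \max(0,\log(r/s))$.
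\end{proof}

\section{References}
\newcounter{refs}

\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{alon}
N. Alon,
Combinatorial Nullstellensatz,
Combin. Probab. Comput. 8 (1999), 7--29.

\item\label{edmonds}
J. Edmonds,
Minimum partition of a matroid into independent subsets,
J. Res. Nat. Bur. Standards Sect. B 69B (1965), 67--72.

\item\label{erdos}
P. Erd\H{o}s,
Some remarks on the theory of graphs,
Bull. Amer. Math. Soc. 53 (1947), 292--294.

\item\label{ehr}
P. Erd\H{o}s, A. Hajnal and R. Rado,
Partition relations for cardinal numbers,
Acta Math. Acad. Sci. Hungar. 16 (1965), 93--196.

\item\label{er}
P. Erd\H{o}s and R. Rado,
Combinatorial theorems on classifications of subsets of a given set,
Proc. London Math. Soc. (3) 2 (1952), 417--439.

\item\label{mcdiarmid}
C. McDiarmid,
On the method of bounded differences,
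in Surveys in Combinatorics, 1989, London Math. Soc. Lecture Note Ser. 141, Cambridge Univ. Press (1989), 148--188.

\item\label{np}
P. Nelson and S. Park,
A Ramsey theorem for biased graphs,
arXiv:1803.10160 (2018).

\item\label{zaslavsky}
T. Zaslavsky,
Biased graphs. I. Bias, balance, and gains,
J. Combin. Theory Ser. B 47 (1989), 32--52.

\end{list}
\end{document}
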